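\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip}
\newcommand{\cL}{\mathcal{L}}

\title{Perfect divisibility with and without bulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is perfectly divisible if in each of its nonempty induced subgraphs, some set inducing a perfect graph meets all the maximum cliques. Chudnovsky and Sivaraman established this property for bull-free graphs with no odd hole and for bull-free graphs with no induced $P_5$. We show that a bull-free graph is perfectly divisible if and only if all its triangle-free induced subgraphs are $3$-colorable. We also construct a graph that is not perfectly divisible although all its holes have length four. This disproves Ho\`ang's conjecture that odd-hole-free graphs are perfectly divisible.
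\end{abstract}

\section{Introduction}

We work with finite simple graphs, and write $G^c$, $\chi(G)$ and $\omega(G)$ for the complement, chromatic number and clique number of $G$. The subgraph induced by $X$ is $G[X]$. A graph, or a set of its vertices, \emph{contains} $H$ if it includes an induced copy of $H$, and is \emph{$H$-free} otherwise. The $k$-vertex path and cycle are $P_k$ and $C_k$, and a path written $p_1-\cdots-p_k$ is always induced. For $k\ge4$, induced copies of $C_k$ and $C_k^c$ are \emph{holes} and \emph{antiholes} of \emph{length} $k$; they are \emph{odd} when $k$ is odd. The \emph{bull} is obtained from a triangle by attaching a leaf to each of two of its vertices.

A \emph{transversal} of $G$ is a set of vertices that meets every maximum clique. Call $A\subseteq V(G)$ \emph{perfect} if $G[A]$ is perfect, that is, if $\chi=\omega$ in all its induced subgraphs. Following Ho\`ang \cite{H18}, $G$ is \emph{perfectly divisible} if each nonempty induced subgraph has a perfect transversal. It is \emph{perfectly weight divisible} if each nonempty induced subgraph has, for all positive integer vertex weights, a perfect set meeting every clique of maximum weight. (In \cite{CS}, zero weights take the place of induced subgraphs.) Removing perfect transversals one after another shows that perfectly divisible graphs satisfy $\chi\le\binom{\omega+1}{2}$.

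The main theorem of Chudnovsky and Sivaraman \cite{CS} says that a bull-free graph is perfectly weight divisible if it is odd-hole-free or $P_5$-free. Karthick, Kaufmann and Sivaraman \cite{KKS} proved perfect divisibility for (bull, fork)-free graphs, and Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} have since done so for all fork-free graphs. The most general results we know for bull-free graphs are due to Chen, Maniya, Wu and Yu \cite{CMWY}. They treat bull-free graphs with no even hole, with no stable set of size four, or with no ``odd torch''; the last case includes the bull-free theorems of \cite{CS,KKS}. They also consider the condition that all triangle-free induced subgraphs be $3$-colorable, which is necessary by the bound above. They prove it sufficient for bull-free graphs that also exclude one of the house, the hammer and the diamond. Our first theorem needs no further exclusion.

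\begin{theorem}\label{main}
For a bull-free graph $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is perfectly weight divisible;
\item[(b)] $G$ is perfectly divisible;
\item[(c)] every triangle-free induced subgraph of $G$ is $3$-colorable.
\end{enumerate}
\end{theorem}

In the language of \cite{CMWY}, the class of bull-free graphs is perfect-Pollyanna. Each bull-free result above thus reduces to its triangle-free case. For general graphs, even (a) and (b) are not equivalent \cite{LC,HXZ}.

One may also try to strengthen the theorem of \cite{CS} by allowing bulls. Ho\`ang \cite{H18,H26} conjectured that every odd-hole-free graph is perfectly divisible; see \cite{HSWY} for partial results. Our second theorem shows that this is false.

\begin{theorem}\label{counter}
There is a graph with no hole of length at least five in which every transversal contains $C_7^c$. In particular, some odd-hole-free graph is not perfectly divisible.
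\end{theorem}

In fact no bounded number of perfect sets is enough (Corollary~\ref{many}). We do not settle Ho\`ang's corresponding conjecture for $P_5$-free graphs \cite{H26}, or the conjecture of Ho\`ang and McDiarmid \cite{HM} that odd-hole-free graphs are $2$-divisible.

Here is the remaining notation. We write $X+v$ for $X\cup\{v\}$ and $N(v)$ for the neighborhood of $v$, and put $N[v]=N(v)+v$ and $M(v)=V(G)\setminus N[v]$. A vertex $v\notin X$ is \emph{complete} to $X$, or a \emph{center} for $X$, if $X\subseteq N(v)$. It is \emph{anticomplete} to $X$, or an \emph{anticenter} for $X$, if $X\subseteq M(v)$. Otherwise it is \emph{mixed} on $X$. A set is complete or anticomplete to $X$ if all its members are. We call $X$ \emph{connected} if $G[X]$ is connected, and \emph{anticonnected} if $G^c[X]$ is. A vertex mixed on a connected set is mixed on two adjacent members of it, and a vertex mixed on an anticonnected set is mixed on two nonadjacent members. A \emph{module} is a set on which no vertex is mixed, and $G$ is \emph{prime} if it has no module $X$ with $1<|X|<|V(G)|$. The path $P_4$ is prime, as are holes and antiholes of length at least five.

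Section~2 proves Theorem~\ref{counter} and is independent of the rest. Section~3 gives a structural result for a special class of bull-free graphs, and Section~4 reduces Theorem~\ref{main} to that class.

\section{Odd-hole-free graphs need not be perfectly divisible}

Let $\cL$ be the class of graphs with no hole of length at least five, and let $J=C_7^c$. Then $J\in\cL$, and $J$ is not perfect. Holes of length at least five are prime and have no clique cutset. Hence $\cL$ is closed under substituting a graph for a vertex, and under gluing two graphs along a clique.

We first build a graph in which every $J$-free transversal meets some clique in a prescribed pattern. We then glue to all candidate cliques a gadget that forbids this pattern. Gluing a gadget to every clique of a given size is a method of Charbit, Penev, Thomass\'e and Trotignon \cite{CPTT}. L.~Chen \cite{LC} used gadgets at cutvertices to constrain perfect transversals, in graphs that have odd holes.

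Let $G_1\circ G_2$ be obtained by substituting a copy of $G_2$ for every vertex of $G_1$. Its maximum cliques are formed by choosing a maximum clique of $G_1$, and then a maximum clique in each corresponding copy of $G_2$. This gives the following.

\step{$*$}{If $A$ is a transversal of $G_1\circ G_2$, then the vertices $v$ such that $A$ includes a transversal of the copy at $v$ form a transversal of $G_1$.}

\begin{lemma}\label{seed}
For all $k\ge1$ and $n\ge0$ there is $Y\in\cL$ with $\omega(Y)=n+3^k$ such that, for every $J$-free transversal $A$ of $Y$, some clique of $Y$ has $2^k$ vertices in $A$ and $n$ vertices outside $A$.
\end{lemma}

\begin{proof}
The graph $J$ has clique number three and has seven triangles, three through each vertex. Its stable sets have size at most two, so every transversal of $J$ includes an edge. Let $Y_0=J\circ\cdots\circ J$, with $k$ factors; this is a standard example, see \cite{SS}. Then $\omega(Y_0)=3^k$, and by $(*)$ every transversal of $Y_0$ includes a clique of size $2^k$.

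To form $Y_{n+1}$, start with $J$, and for each $v\in V(J)$ add a new copy of $Y_n$, complete to $v$ and anticomplete to everything else. Then $Y_{n+1}\in\cL$ and $\omega(Y_{n+1})=\omega(Y_n)+1$. A $J$-free transversal $A$ of $Y_{n+1}$ omits some $v\in V(J)$, and so includes a transversal of the copy of $Y_n$ at $v$. Adding $v$ to the clique given by induction finishes the proof.
\end{proof}

The gadget is assembled in the complement, from copies of a graph $H$ that we now define. An \emph{arc} is an ordered pair $ij$ of distinct elements of $\{1,\dots,9\}$. It is \emph{increasing} if $i<j$ and \emph{decreasing} otherwise. Two arcs $ij$ and $kl$ are \emph{compatible} if $i\ne k$, $i\ne l$, $j\ne k$, and they are both increasing or both decreasing. The vertices of $H$ are:
\begin{itemize}
\item nine \emph{hubs} $h_1,\dots,h_9$;
\item for each arc $p$, a set $S_p=\{s_p^+,s_p^-\}$ of two \emph{core} vertices;
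\item for each ordered pair $(p,q)$ of compatible arcs, a \emph{link} $\ell_{p,q}$.
\end{itemize}
For each arc $ij$, the set $S_{ij}\cup S_{ji}$ is a clique and $h_i$ is complete to $S_{ij}$. The link $\ell_{p,q}$ is adjacent to $s_p^+$ and $s_q^-$. There are no other edges. A set is \emph{heavy} if, for some $i$, it consists of the eight hubs other than $h_i$ and one vertex from each of the eight sets $S_{ij}$.

\begin{lemma}\label{block}
The graph $H$ has the following properties.
\begin{enumerate}
\item[(i)] It has no antihole of length at least five.
\item[(ii)] Give hubs weight $7$ and core vertices weight $1$. Then every stable set without links has weight at most $64$, and heavy sets are stable of weight $64$.
\item[(iii)] If $A\subseteq V(H)$ includes every link and no hub, and meets every heavy set, then $A$ contains $C_7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H'$ be $H$ with the links deleted. It arises from $K_9$ by subdividing each edge twice, which gives a graph of girth nine, and then replacing each new vertex by two adjacent twins. Let $D$ be an antihole of $H$ of length at least five. It has no twins and has a cycle of length at most five, so it does not lie in $H'$. Links have degree two and are pairwise nonadjacent. Hence $D$ is a $C_5$ with one or two links.

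Suppose it has one link. Then $H'$ has a path of length three between $S_{ij}$ and $S_{kl}$ for some compatible arcs $ij,kl$. Since $i\notin\{k,l\}$, this path uses one of $h_i,h_j$ and one of $h_k,h_l$. Distinct hubs are at distance three, so the path uses only one hub, which must be $h_j=h_l$. But this hub is at distance two from both $S_{ij}$ and $S_{kl}$, a contradiction.

Suppose $D$ has two links. They have a common neighbor in some $S_p$. Their other neighbors, in $S_q$ and $S_t$ say, are adjacent and have the same sign. Thus $t$ is the reverse of $q$. This is impossible, since $q$ and $t$ are both compatible with $p$.

(ii) A stable set has weight at most $7$ in $\{h_i\}\cup\bigcup_jS_{ij}$, unless it meets all eight sets $S_{ij}$, in which case that weight is $8$. The latter happens for at most one $i$, because $S_{ij}$ is complete to $S_{ji}$. The assertion about heavy sets is immediate.

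(iii) For each $i$ there is $f(i)\ne i$ with $S_{if(i)}\subseteq A$, since otherwise some heavy set avoids $A$. Five of the arcs $if(i)$ have the same direction. Regarded as undirected edges they form a forest, since each vertex has at most one larger neighbor, or each has at most one smaller neighbor. So three of their five tails are pairwise nonadjacent in this forest. The three corresponding arcs $p,q,t$ are pairwise compatible, and
\[
s_p^+-\ell_{p,q}-s_q^--\ell_{t,q}-s_t^+-\ell_{t,p}-s_p^--s_p^+
\]
is a hole of length seven in $A$.
\end{proof}

Let $r$ be the number of links of $H$, and put $m=2r+1$. The next step lets us give the links positive weight without raising the maximum weight of a stable set.

\begin{lemma}\label{gadget}
For each integer $d\ge r$ there is $\Gamma\in\cL$ with $\omega(\Gamma)=64dm$, and disjoint $K,L\subseteq V(\Gamma)$ with $|K|=63dm$ and $|L|=rm$, such that $K\cup L$ is a clique and every transversal of $\Gamma$ that includes $L$ and avoids $K$ contains $J$.
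\end{lemma}

\begin{proof}
Take disjoint copies $H_a$ of $H$ for $a\in\mathbb Z_m$, and number the links of each copy $1,\dots,r$. Make link number $t$ of $H_a$ complete to the core vertices of $H_{a+t}$, and call it a \emph{guest} of $H_{a+t}$. Denote the resulting graph by $H^*$. Each copy has $r$ guests, and different links give different unordered pairs $\{a,a+t\}$. The hubs and links of $H^*$ together form a stable set.

\step{1}{$H^*$ has no antihole of length at least five.}

Every edge has a core end; label the edge $a$ if that end is in $H_a$. Along a cycle the label can change only at a link. It cannot change exactly twice, as two links would then give the same pair of labels. So a cycle with more than one label has at least three links, and hence has length at least six.

Let $D$ be an antihole of length at least five. Deleting any vertex of $D$ leaves a graph of diameter at most three, so any two edges of $D$ with a common end lie on a cycle of length at most five. Therefore all edges of $D$ have the same label $a$, and each vertex of $D$ is a vertex or a guest of $H_a$. Among these vertices, the non-neighbors of a guest form a stable set. But each vertex of $D$ has two adjacent non-neighbors in $D$. Hence $D$ lies in $H_a$, contrary to Lemma~\ref{block}(i). Thus (1) holds.

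\medskip
Give each hub weight $7d$, each core vertex weight $d$, and each link weight $1$.

\step{2}{The maximum weight of a stable set of $H^*$ is $64dm$, and it is attained by every union of one heavy set from each copy.}

Let $W_a$ consist of the hubs, core vertices and guests of $H_a$. These sets partition $V(H^*)$. A stable subset of $W_a$ with a core vertex has no guest, so its weight is at most $64d$ by Lemma~\ref{block}(ii). One with no core vertex has weight at most $63d+r\le64d$. Heavy sets of different copies are anticomplete to each other, and (2) follows.

\medskip
Obtain $\Gamma$ from the complement of $H^*$ by substituting for each vertex $v$ a clique $Q_v$ whose size is the weight of $v$. By (1) and (2), $\Gamma\in\cL$ and $\omega(\Gamma)=64dm$. Let $K$ be the union of the $Q_v$ over all hubs, and $L$ the union over all links.

Let $A$ be a transversal that includes $L$ and avoids $K$, and put $A^*=\{v:Q_v\cap A\ne\emptyset\}$. Then $A^*$ includes every link and no hub, and meets every stable set of $H^*$ of maximum weight. By (2), there is $a$ such that $A^*$ meets every heavy set of $H_a$. By Lemma~\ref{block}(iii), $A^*$ contains a $C_7$ of $H^*$. Choosing a vertex of $A\cap Q_v$ for each of its seven vertices $v$ gives a copy of $J$ in $A$.
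\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Choose $k$ with $2^k\ge rm$, and put $d=3^k$ and $n=64dm-3^k$. Take $Y$ from Lemma~\ref{seed} and $\Gamma,K,L$ from Lemma~\ref{gadget}. Then $n\ge|K|$, $2^k\ge|L|$ and $\omega(Y)=\omega(\Gamma)$.

Consider all pairs $(K',L')$ of disjoint subsets of $V(Y)$ such that $|K'|=|K|$, $|L'|=|L|$ and $K'\cup L'$ is a clique. For each, glue a new copy of $\Gamma$ to $Y$, identifying $K$ with $K'$ and $L$ with $L'$. The resulting graph $G$ is in $\cL$. Each of its cliques lies in $Y$ or in a copy of $\Gamma$, so $\omega(G)=\omega(Y)=\omega(\Gamma)$.

Suppose that $A$ is a $J$-free transversal of $G$. It restricts to a transversal of $Y$ and of every copy of $\Gamma$. By Lemma~\ref{seed}, one of our pairs has $L'\subseteq A$ and $K'\cap A=\emptyset$. The copy of $\Gamma$ glued there contradicts Lemma~\ref{gadget}.
\end{proof}

\begin{corollary}\label{many}
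For every $k\ge1$ there is a graph in $\cL$ in which no union of $k$ perfect sets is a transversal.
\end{corollary}

\begin{proof}
Let $G_1$ be the graph of Theorem~\ref{counter}, and let $G_k=G_1\circ G_{k-1}$ for $k\ge2$. Suppose that $A_1,\dots,A_k$ are perfect and their union is a transversal of $G_k$. By $(*)$, the union includes a transversal of each of seven copies of $G_{k-1}$ that are indexed by a copy of $J$. By induction $A_k$ meets all seven. So $A_k$ contains $J$, a contradiction.
\end{proof}

\section{Prime graphs with no bull, gem or prism}

The \emph{gem} is a $P_4$ together with a center, and the \emph{prism} is $C_6^c$. A \emph{private neighbor} of $a$ in a triangle $abc$ is a vertex of $N(a)\cap M(b)\cap M(c)$. A graph is bull-free exactly when private neighbors of different vertices of a triangle are always adjacent. The following observation is essentially the first step of Hajebi's proof in \cite{Haj}.

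\begin{lemma}\label{module}
Let $uz$ be an edge of a bull-free graph $G$, and let $X\subseteq M(z)$. Then every component of $N(u)\cap X$ is a module of $G[X]$. In particular, if $G[X]$ is prime, then $u$ is complete to $X$ or $N(u)\cap X$ is stable.
\end{lemma}

\begin{proof}
Suppose that $x\in X$ is mixed on such a component. Then $x$ is nonadjacent to $u$, and there is a path $x-d-d'$ with $d,d'$ in the component. Now $\{u,d,d',x,z\}$ induces a bull.
\end{proof}

In the comparability graph of a poset, the minimal and maximal elements induce a triangle-free graph that includes both ends of every maximal chain. Bull-free perfect graphs are closely related to comparability graphs \cite{FMP}, and the next theorem finds a similar set without assuming perfection. Its step (5) is akin to a theorem of Olariu \cite{Ol} on prime graphs with a triangle.

\begin{theorem}\label{skeleton}
Let $G$ be prime and (bull, gem, prism)-free. Then there is a triangle-free set $T\subseteq V(G)$ that includes two vertices of every maximal clique of size at least two.
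\end{theorem}

\begin{proof}
For an edge $xy$, let $R(xy)$ be the set of common neighbors $r$ of $x$ and $y$ such that $r$ has a private neighbor in $rxy$. Call $xy$ \emph{thin} if $R(xy)=\emptyset$, and let $T$ be the set of ends of thin edges. Call $x$ a \emph{roof} if there is a triangle $xab$ in which both $a$ and $b$ have private neighbors. Since $G$ is gem-free, every neighborhood is $P_4$-free.

\step{1}{In every triangle, some vertex has no private neighbor.}

Otherwise three private neighbors are pairwise adjacent, and they form a prism with the triangle.

\step{2}{If $a,q$ are nonadjacent common neighbors of the ends of an edge $xy$, then no vertex of $N(x)\cap M(y)$ is mixed on $\{a,q\}$. In particular, $x$ has the same private neighbors in $axy$ as in $qxy$.}

If such a vertex $t$ were adjacent to $a$ and not to $q$, then $t-a-y-q$ would be a path in $N(x)$.

\step{3}{Let $abc$ be a triangle and let $\{b,c\}\subseteq X\subseteq N(a)$. Then $G[X]$ has a connected module $D\supseteq\{b,c\}$ such that each $y\in M(a)$ mixed on $D$ is a private neighbor of some $d\in D$ in a triangle $adb$ or $adc$.}

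Let $D$ be a minimal module of $G[X]$ that includes $b$ and $c$. By minimality $D$ is connected. Being $P_4$-free, it is not anticonnected \cite{Sei}. Every union of components of $G^c[D]$ is a module of $G[X]$, so $G^c[D]$ has exactly two components $B\ni b$ and $C\ni c$.

Let $y\in M(a)$ be mixed on $D$. If $y$ has a neighbor $c'\in C$, then (2), applied to the edge $c'a$, shows that $y$ is not mixed on $B$. The same holds with $B$ and $C$ exchanged. As $y$ is not complete to $D$, we may therefore assume that it is anticomplete to $C$ and has a neighbor $d\in B$. The triangle $adc$ gives (3).

\step{4}{If $a$ has a private neighbor $z$ in a triangle $abc$, then $b$ or $c$ is a roof.}

Take $D$ from (3) with $X=N(a)\cap M(z)$. It lies in one component of $X$, so by Lemma~\ref{module} no vertex of $M(z)$ is mixed on $D$. Since $G$ is prime, some $y\in N(z)$ is mixed on $D$. There is then a path $z-y-d_1-d_2$ with $d_1,d_2\in D$. It cannot lie in $N(a)$, so $y\in M(a)$. In the triangle given by (3), $y$ is a private neighbor of $d$ and $z$ is a private neighbor of $a$. Thus (4) holds.

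\step{5}{Every triangle $abc$ includes a roof.}

Take $D$ from (3) with $X=N(a)$. Since $G$ is prime, some $y\in M(a)$ is mixed on $D$. Applying (4) to the vertex $d$ and the triangle given by (3), we find a roof among $a,b,c$.

\step{6}{No roof is an end of a thin edge.}

Let $a',b'$ be private neighbors of $a,b$ in a triangle $xab$; they are adjacent. Suppose that $xy$ is thin. Then $y\ne a,b$. By (1), $x$ has no private neighbor in $xab$, so we may assume that $y$ is adjacent to $a$. Since $a\notin R(xy)$, $y$ is adjacent to $a'$. Since $b-x-y-a'$ is not a path in $N(a)$, $y$ is adjacent to $b$. Since $b\notin R(xy)$, $y$ is adjacent to $b'$. Now $x-a-a'-b'$ is a path in $N(y)$, a contradiction. Thus (6) holds.

\medskip
By (5) and (6), $T$ is triangle-free. It remains to find a thin edge in a given maximal clique $Q$ with $|Q|\ge2$. Let $Z$ be the set of anticenters for $Q$, and call an edge $xy$ of $Q$ \emph{dominant} if $M(x)\cap M(y)=Z$.

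An edge $xy$ of $Q$ with $|N[x]\cup N[y]|$ maximum is dominant. Otherwise some $q\in Q$ has a private neighbor in $qxy$. By (1) we may assume that $x$ has none, and then $qy$ is a better choice.

Choose a dominant edge $xy$ with $|R(xy)|$ minimum, and suppose that $a\in R(xy)$. Then $a$ has a neighbor $a'\in Z$. So $a\notin Q$, and $a$ has a non-neighbor $q\in Q$.

\step{7}{If $x$ has no private neighbor in $axy$, then neither has $y$. Moreover, some vertex $r$ is adjacent to $a,y$ and not to $x$, has a neighbor in $Z$, and has no common neighbor with $a$ in $Z$.}

By (2), $x$ has no private neighbor in $qxy$, so $qy$ is dominant. As $a\notin R(qy)$, the choice of $xy$ gives $r\in R(qy)\setminus R(xy)$. Thus $r$ has a neighbor in $Z$, and $r\in M(x)$. Since $a-x-q-r$ is not a path in $N(y)$, $r$ is adjacent to $a$. Now $x,r$ are nonadjacent common neighbors of $a$ and $y$. By (2), no vertex of $Z$ is adjacent to both $a$ and $r$. Hence $a$ and $r$ both have private neighbors in $ary$. By (1), $y$ has none in $ary$, and by (2) it has none in $axy$. Thus (7) holds.

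\medskip
By (1), (7) and symmetry, neither $x$ nor $y$ has a private neighbor in $axy$. Take $r$ from (7), and take $r'$ from (7) with $x$ and $y$ exchanged. Let $z,z'\in Z$ be neighbors of $r,r'$ respectively. Since $r-y-x-r'$ is not a path in $N(a)$, $r$ is adjacent to $r'$. Applying (2) to the edge $ra$ and the common neighbors $y,r'$ shows that $z$ is nonadjacent to $r'$. Likewise $z'$ is nonadjacent to $r$. So $a',z,z'$ are private neighbors of the three vertices of $arr'$, contrary to (1). Hence $xy$ is thin.
\end{proof}

\section{The perfectly divisible bull-free graphs}

We use four known theorems.

\begin{theorem}[\cite{CRST}]\label{spgt}
A graph is perfect if and only if it has no odd hole and no odd antihole.
\end{theorem}

\begin{theorem}[\cite{Lov}]\label{twin}
Adding a twin of a vertex, adjacent to it or not, keeps a perfect graph perfect.
\end{theorem}

\begin{theorem}[{\cite[4.3]{CSa}}]\label{safra}
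For each vertex $v$ of a prime bull-free graph, at least one of $N(v)$ and $M(v)$ is perfect.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.6]{CS}}]\label{prime}
If $G$ is not perfectly weight divisible but all its proper induced subgraphs are, then $G$ is prime.
\end{theorem}

\begin{lemma}\label{anticenter}
Let $G$ be prime and bull-free, and let $F$ be a connected set with $|F|\ge2$ that has an anticenter. Then some vertex $u$ mixed on $F$ is adjacent to an anticenter for $F$. If $G[F]$ is prime, then $N(u)\cap F$ is a nonempty stable set.
\end{lemma}

\begin{proof}
Let $Z$ be the set of anticenters for $F$, let $U$ be the set of vertices outside $Z$ with a neighbor in $Z$, and let $X=V(G)\setminus(Z\cup U)$. Then $F\subseteq X$. If the first assertion fails, $U$ is complete to $F$. For $u\in U$, let $D_u$ be the component of $N(u)\cap X$ that includes $F$. By Lemma~\ref{module}, $X\cap\bigcap_{u\in U}D_u$ is a module of $G[X]$. It includes $F$, is complete to $U$ and is anticomplete to $Z$. This is impossible in a prime graph. The second assertion follows from Lemma~\ref{module}.
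\end{proof}

Call a nonempty graph \emph{wide} if it is prime and bull-free and $M(v)$ is imperfect for every vertex $v$. Apart from the case of even antiholes, the facts in the next lemma appear in \cite{CMWY}.

\begin{lemma}\label{wide}
In a wide graph, no odd hole has a center and no antihole of length at least six has an anticenter. For every $v$ there is an odd hole in $M(v)$, and for every such hole $C$ and every $u\in N(v)$, the set $N(u)\cap V(C)$ is stable.
\end{lemma}

\begin{proof}
By Theorem~\ref{safra} all neighborhoods are perfect, so no odd hole has a center. Suppose that an antihole of length $k\ge6$ has an anticenter. By Lemma~\ref{anticenter}, we can number it $v_1,\dots,v_k$, with cyclically consecutive vertices nonadjacent, so that some outside vertex $u$ is adjacent to $v_1$ and to none of $v_2,\dots,v_{k-1}$. Then $\{v_1,v_3,v_5,u,v_2\}$ induces a bull. The last sentence now follows from Theorem~\ref{spgt} and Lemma~\ref{module}.
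\end{proof}

\begin{lemma}\label{prism}
A wide gem-free graph is prism-free.
\end{lemma}

\begin{proof}
Suppose that triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$ form a prism. We claim that $M(a_1)\subseteq N(a_2)\cup N(b_2)\cup N(b_3)$. A vertex $x$ violating this lies outside the prism, and by Lemma~\ref{wide} it is adjacent to $a_3$ or $b_1$. Then $\{a_1,a_2,a_3,x,b_2\}$ or $\{b_1,b_2,b_3,x,a_2\}$ induces a bull.

Let $X$ be the component of $N(b_1)\cap M(a_1)$ that includes $b_2$ and $b_3$. It is a module of $G[M(a_1)]$ by Lemma~\ref{module}, so $M(a_1)\subseteq X\cup N(a_2)\cup N(b_2)$. Let $C$ be an odd hole in $M(a_1)$. Since $C$ is prime and $b_1$ is not a center for it, $C$ has at most one vertex in $X$. If it has one, we may replace that vertex by $b_2$. Now $V(C)\setminus N[b_2]$ lies in $N(a_2)$, and so is stable by Lemma~\ref{wide}. In particular $b_2\notin V(C)$.

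As $C$ is odd, $b_2$ has two consecutive neighbors on $C$. It does not have four, since there is no gem. Number $C$ cyclically so that $b_2$ is adjacent to $c_1,\dots,c_t$ and not to $c_0,c_{t+1}$, where $t\in\{2,3\}$. If $t=2$, then $\{b_2,c_1,c_2,c_0,c_3\}$ induces a bull. If $t=3$, the stability of $V(C)\setminus N[b_2]$ implies that $C$ has length at least seven and that $b_2$ is adjacent to $c_5$. Then $\{b_2,c_1,c_2,c_0,c_5\}$ induces a bull.
\end{proof}

Next we deal with gems. We identify a path $P=p_1-p_2-p_3-p_4$ with its vertex set. The \emph{type} of a vertex $y\notin P$ on $P$ is the word $y_1y_2y_3y_4$, where $y_i=1$ if $y$ is adjacent to $p_i$ and $y_i=0$ otherwise.

\begin{lemma}\label{types}
Let $G$ be wide and let $e$ be a center for $P=p_1-p_2-p_3-p_4$. Then every vertex of $M(e)$ has type $0000$, $1111$ or $1001$ on $P$. Consequently, a wide graph has no antihole of length at least seven.
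\end{lemma}

\begin{proof}
Let $y\in M(e)$. Since $p_4$ is a private neighbor of $e$ in $ep_1p_2$, if $y_1\ne y_2$ then $y_4=1$. Likewise, if $y_3\ne y_4$ then $y_1=1$. This leaves the following possibilities.

\step{1}{Up to reversal, each vertex of $M(e)$ has type $0000$, $1111$, $1001$, $1100$, $1101$ or $1110$.}

Let $C$ be an odd hole in $M(e)$. The neighbors of $p_1$ and of $p_4$ on $C$ form two stable sets, which cannot cover $C$. By (1), an uncovered vertex is an anticenter for $P+e$.

Suppose that $y\in M(e)$ has type $1100$, $1101$ or $1110$, and let $F=P\cup\{e,y\}$. By Lemma~\ref{module}, $y$ is adjacent to no anticenter for $P$. Hence $F$ has an anticenter. Also $G[F]$ is prime. Indeed, the only nontrivial module of the gem $P+e$ is $P$; the vertex $y$ is mixed on $P$; the vertex $e$ is mixed on $\{y,p_i\}$ for each $i$; and some $p_i$ is mixed on $\{e,y\}$. By Lemma~\ref{anticenter} there is $u\notin F$ such that $N(u)\cap F$ is nonempty and stable.

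If $u$ is adjacent to $e$, then it is an anticenter for $P$, and so is nonadjacent to $y$. Then $e,u,y$ and an edge of $P$ on which $y$ is mixed form a bull. So $u\in M(e)$, and by (1) its type is $0000$ or $1001$. In the first case it would have no neighbor in $F$. Thus $u$ has type $1001$, and by stability it is nonadjacent to $y$. If $y_3=0$, then $\{y,p_1,p_2,u,p_3\}$ induces a bull; otherwise $\{e,p_3,p_4,y,u\}$ does. This gives the first assertion.

Finally, let $v_1,\dots,v_6$ be consecutive vertices of an antihole of length at least seven, with $v_i$ nonadjacent to $v_{i+1}$. Then $v_6$ is a center for $v_2-v_4-v_1-v_3$, and $v_5\in M(v_6)$ has type $1011$ on this path, a contradiction.
\end{proof}

The configuration found in the next lemma is closely related to the homogeneous pairs of type zero in Chudnovsky's work on bull-free graphs \cite{Ch}. We do not use her structure theorem.

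\begin{lemma}\label{special}
If a wide graph $G$ contains a gem, then it has a four-vertex path on which every other vertex has type $0000$, $1111$ or $1001$.
\end{lemma}

\begin{proof}
Let $s$ be mixed on a path $p_1-p_2-p_3-p_4$. Its type is not $0110$, since $G$ is bull-free. Up to reversal, one of the following holds:
\begin{itemize}
\item $s$ has type $0100$ or $1100$, and can replace $p_1$ in the path;
\item $s$ has type $1010$ or $1110$, and can replace $p_2$;
\item $s$ has type $1000$ or $1001$, and $s-p_1-p_2-p_3$ is a path;
\item $s$ has type $1101$, and $p_1-s-p_4-p_3$ is a path.
\end{itemize}
Let $e$ be a center for some $P_4$.

\step{1}{Some $y\in M(e)$ has type $1001$ on some $P_4$ in $N(e)$.}

Consider the hypergraph whose edges are the vertex sets of the $P_4$'s in $N(e)$, and let $U$ be the vertex set of a component that has an edge. Since $G$ is prime, some $y$ is mixed on $U$, and hence on a $P_4$ in $U$. If $y\in N(e)$, the list above would put $y$ in $U$. So $y\in M(e)$, and Lemma~\ref{types} gives (1).

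\medskip
Call a vertex of $N(e)$ \emph{black} if it is adjacent to $y$, and \emph{white} otherwise. By Lemma~\ref{types}, each $P_4$ in $N(e)$ is either monochromatic or \emph{good}, meaning that its ends are black and its middle vertices are white.

\step{2}{On a good path, every other black vertex has type $1100$, $0100$, $0000$, $0010$, $0011$ or $1111$, and every other white vertex has type $1010$, $1110$, $1111$, $0111$ or $0101$.}

The last two cases in the list would give a path that is neither monochromatic nor good. In the first two cases, $s$ must have the color of the vertex it replaces. A white vertex $s$ of type $0000$ would give the bull $\{e,p_1,p_2,s,y\}$. Thus (2) holds.

\medskip
By (1), there are disjoint nonempty $S_1,\dots,S_4\subseteq N(e)$ such that $p_1-p_2-p_3-p_4$ is a good path for all choices of $p_i\in S_i$. Choose them with their union $S$ maximal.

\step{3}{No vertex $s\in N(e)\setminus S$ is mixed on $S$.}

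Suppose otherwise. Describe $s$ by a word whose $i$th letter is $1$, $0$ or $*$ according as $s$ is complete to, anticomplete to, or mixed on $S_i$. Every way of replacing the stars by digits must give a type allowed by (2). Write $?$ for an arbitrary letter. Up to reversal, either $s$ is black with word ${?}100$ or $0{*}00$, or $s$ is white with word $1{?}10$ or $111{*}$.

For ${?}100$ we can add $s$ to $S_1$, and for $1{?}10$ we can add it to $S_2$, contrary to maximality. For $0{*}00$, choose a neighbor $p_2$ and a non-neighbor $p_2'$ of $s$ in $S_2$. The white vertex $p_2'$ has type $0{?}10$ on a good path $s-p_2-p_3-p_4$, contrary to (2). For $111{*}$, choose a non-neighbor $p_4$ and a neighbor $p_4'$ of $s$ in $S_4$. The black vertex $p_4'$ has type $011{?}$ on a good path $p_1-s-p_3-p_4$, again contrary to (2). Thus (3) holds.

\medskip
By (3) and Lemma~\ref{types}, each vertex outside $S$ has type $0000$, $1111$ or $1001$ on every path $p_1-p_2-p_3-p_4$ with $p_i\in S_i$. No two of these types differ in exactly one place, so each $S_i$ is a module of $G$. Since $G$ is prime, each $S_i$ is a singleton, and $S$ is the required path.
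\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b), and (b) implies (c) by the bound $\chi\le\binom{\omega+1}{2}$. Let $G$ be a smallest bull-free graph that satisfies (c) but not (a). Then there are positive integer weights $w$ on $V(G)$ such that no perfect set meets all cliques of maximum weight. Note that these cliques are maximal.

By Theorem~\ref{prime}, $G$ is prime. For each $v$, the set $M(v)+v$ meets every maximal clique, so $M(v)$ is imperfect. Thus $G$ is wide. Being prime with more than two vertices, it has no isolated vertex.

Suppose that $G$ is gem-free. By Lemma~\ref{prism}, Theorem~\ref{skeleton} applies and gives a triangle-free set $T$ with two vertices in every maximal clique. By (c), $G[T]$ has a $3$-coloring. The union of two color classes induces a bipartite graph and meets every maximal clique, a contradiction.

So $G$ contains a gem. Take $P=p_1-p_2-p_3-p_4$ from Lemma~\ref{special}, and let $X,Y,Z$ be the sets of vertices of types $1111$, $1001$, $0000$ respectively.

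\step{1}{$X$ is anticomplete to $Y$, and every vertex of $Z$ with a neighbor in $X$ is complete to $Y$.}

For $y\in Y$, the set $P+y$ induces a $C_5$, which has no center. This gives the first assertion. If $z\in Z$ is adjacent to $x\in X$ and not to $y\in Y$, then $\{x,p_1,p_2,z,y\}$ induces a bull. Thus (1) holds.

\medskip
Let $G'=G\setminus\{p_3,p_4\}$ and $\mu=\max_{1\le i\le3}(w(p_i)+w(p_{i+1}))$. Define positive weights $w'$ on $G'$ by
\[
w'(p_1)=\max\{w(p_1),w(p_4)\},\qquad w'(p_2)=\mu-w'(p_1),
\]
and $w'=w$ elsewhere. By minimality, some perfect set $A'$ meets every clique of $G'$ of maximum $w'$-weight. Put
\[
A=\begin{cases}
A'\cup\{p_2,p_4\}&\text{if }p_1\in A',\\
A'+p_3&\text{if }p_1\notin A'\text{ and }p_2\in A',\\
A'&\text{otherwise.}
\end{cases}
\]

\step{2}{$A$ meets every clique of $G$ of maximum weight.}

Let $K$ be a clique of $G\setminus P$, possibly empty. By (1), the largest weight gained by extending $K$ into $P$ is $\mu$ if $K\subseteq X$, is $w'(p_1)$ if $\emptyset\ne K\subseteq Y$, and is zero otherwise. The same holds for extending $K$ into $\{p_1,p_2\}$ in $(G',w')$. So the two weighted graphs have the same maximum clique weight.

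Now let $Q$ be a clique of $G$ of maximum weight, and let $K=Q\setminus P$. We may assume that $K\cap A'=\emptyset$. If $K\subseteq X$, then $Q\cap P$ is an edge of $P$, and $A'$ meets $K\cup\{p_1,p_2\}$. Hence $A\cap P$ is $\{p_1,p_2,p_4\}$ or $\{p_2,p_3\}$, and both sets meet every edge of $P$. If $\emptyset\ne K\subseteq Y$, then $Q$ includes $p_1$ or $p_4$. Since $A'$ meets $K+p_1$, both these vertices are in $A$. In the remaining case $K$ itself has maximum weight in $G'$, which is impossible as $K\cap A'=\emptyset$. Thus (2) holds.

\step{3}{$A$ is perfect.}

If $p_1\notin A'$, then either $A=A'$ or $p_3$ is a twin of $p_2$ in $G[A]$, and Theorem~\ref{twin} applies. So let $p_1\in A'$. Then $A\setminus\{p_2\}$ is perfect, because $p_4$ is a twin of $p_1$ there. If $A$ is imperfect, then by Theorem~\ref{spgt} and Lemma~\ref{types} it contains an odd hole $C$ through $p_2$.

The neighbors of $p_2$ in $A$ lie in $X+p_1$, and $p_1$ is complete to $X$. So the neighbors $x,x'$ of $p_2$ on $C$ are in $X$. Both $p_1$ and $p_4$ are adjacent to $x$ and $x'$, so neither lies on $C$. Hence the other vertices of $C$ are in $Y\cup Z$. By (1), the neighbors of $x$ and $x'$ on $C$ other than $p_2$ lie in $Z$ and are complete to $Y$. If $C$ met $Y$, it would therefore have length six. So $C$ avoids $Y$, and replacing $p_2$ by $p_1$ gives an odd hole in $A'$, which is impossible. Thus (3) holds.

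\medskip
Together, (2) and (3) contradict the choice of $w$.
\end{proof}

Hajebi \cite{Haj} proved that $\chi\le\omega^{4\log_2t+13}$ for bull-free graphs whose triangle-free induced subgraphs are $t$-colorable. For $t=3$ the exponent drops to two.

\begin{corollary}
If $G$ is bull-free and all its triangle-free induced subgraphs are $3$-colorable, then $\chi(G)\le\binom{\omega(G)+1}{2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $G$ is perfectly divisible.
\end{proof}

\end{document}
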